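\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{palatino}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\na{\nabla}
\def\nas{\nabla^*}
\def\nal{\nabla^{\lambda}}
\def\Ll{L_{\lambda}}
\def\Lie{\mathcal{L}}
\def\N{\mathcal{N}}
\def\R{\mathcal{R}}
\def\CC{\mathbb{C}}
\def\d{\partial}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Recovering bi-flat F-structures]{Recovering bi-flat F-structures from differential bicomplexes and Gauss-Manin connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a torsionless differential bicomplex $(d_\na,d_{L\nas})$ with a unit $e$ and with $\nas(Le)=0$ comes from a unique bi-flat F-structure, provided two rank conditions hold at a point. No product is given in advance, $L$ need not be semisimple or regular, and $\na E$, where $E=Le$, may have rank one. Without further hypotheses the statement is false, and we determine, in every dimension and for every Jordan type, the pairs $(\na E,e)$ for which it always holds. When the F-manifold is given, we characterize the flatness of the Gauss-Manin connections with no assumption on $\na E$. In the case of Dubrovin-Frobenius manifolds we weaken the regularity hypothesis in Dubrovin's theorem on flat pencils of metrics, and we show that it cannot be dropped.
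\end{abstract}
\tableofcontents

\section{Introduction}
Bi-flat F-manifolds \cite{ALjgp} retain the two flat connections $\na,\nas$ of a Dubrovin-Frobenius manifold and forget its metrics. Arsie and Lorenzoni proved in \cite{AL} that, with $L=E\circ$, such a manifold carries a differential bicomplex $(d_\na,d_{L\nas})$ and a family of flat Gauss-Manin connections. They also proved a converse \cite[Theorems 3.4 and 4.3]{AL}, under two restrictions: an F-manifold with Euler vector field $E$ must be given in advance, and $\na E$ must be invertible. The second restriction excludes, for example, the quantum cohomology of projective spaces. Lorenzoni and Wang \cite{LW} then showed that triples $(L,\na,\nas)$ with flat Gauss-Manin connections are the geometric data of generalised bi-Hamiltonian structures of hydrodynamic type. This makes it natural to ask which triples come from bi-flat F-manifolds.

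The model for this question is Dubrovin's theorem \cite[Theorem 2.1]{Du}: a quasihomogeneous flat pencil of metrics of degree $d$ comes from a Dubrovin-Frobenius manifold if $\na E+\frac{d-1}{2}I$ is invertible. Dubrovin also treated $d=1$ when the root space of this operator for the eigenvalue $0$ is a line, and semisimple pencils are studied in \cite{DLZ}. Without a metric, Konishi, Minabe and Shiraishi \cite[\S 2.3]{KMS} recover the dual product from $(\nas,e)$ when $\nas e$ is invertible, but its associativity remains a condition to be checked. Flat structures are obtained from Okubo systems with $L$ semisimple or regular in \cite{KaMS,KM}.

We call the triples above \emph{flat pencils}. We assume that they have a \emph{unit} $e$, the analogue of the exactness of a pencil of metrics, and we set $E=Le$. We prove the following results.
\begin{itemize}
\item On a given F-manifold, the converse theorems of \cite{AL} hold as soon as, at one point, \emph{no eigenvector of $E\circ$ lies in $\ker\na E$}. This follows from a criterion valid for arbitrary $\na E$ (Theorem \ref{Fth}). For regular F-manifolds of dimension $n\geq3$ the condition is optimal (Theorem \ref{sharp}).
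\item The F-manifold need not be given. Under two rank conditions the pencil determines a unique product, and all the axioms follow (Theorem \ref{recon}). If $e$ is a cyclic vector of $L$, the only obstruction is an explicit tensor (Theorem \ref{cyclic}).
\item Fix the conjugacy class of $(\na E,e)$. \emph{Every flat pencil in this class with $\nas E=0$ comes from a bi-flat F-structure if and only if $n\le2$, or $n=3$ and $\na E=I$, or $\na E$ is invertible and $\im(\na E-I)+\CC e$ has codimension at most one} (Theorem \ref{range}). In particular, invertibility of $\na E$ is not enough: associativity can fail.
\item Dubrovin's theorem holds on a dense open set if $\ker(\na E+\frac{d-1}2I)\cap e^\perp$ is zero, or if it is a line and $d\neq3$. For diagonalizable $\na E$ and $d\neq0,-1$ it fails in all other cases (Theorem \ref{metric}). We do not settle sharpness for the remaining metric data.
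\end{itemize}
The rank conditions are the observability and controllability conditions of linear systems theory, and our construction of the product imitates the proof of the uniqueness of minimal realizations \cite{Ka}.

In Section 2 we recall the definitions and derive the structure equations of a flat pencil. Section 3 treats a given F-manifold. In Section 4 we reconstruct the product and discuss Dubrovin-Frobenius manifolds. Section 5 contains the counterexamples and the classification.

Throughout, $M$ is a connected complex manifold of dimension $n$, all objects are holomorphic, and $L$ is invertible. The proofs of Theorems \ref{Fth}, \ref{recon} and \ref{cyclic} also work in the real categories, with complex eigenvectors and, in the smooth case, with ``at one point'' replaced by ``on a dense set''. For a $(1,2)$-tensor we write $A_XY=A(X,Y)$. Endomorphisms act on $1$-forms from the right, and scalars stand for multiples of $I$. We often use the following fact:
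\begin{equation}\label{braid}
\begin{minipage}{0.8\textwidth}
a trilinear map that is symmetric in one pair of arguments and skew-symmetric in another pair is zero.
\end{minipage}
\end{equation}

\section{Bi-flat F-manifolds and flat pencils of connections}
An \emph{F-manifold} \cite{HM} carries a commutative associative product $C_XY=X\circ Y$ with unit $e$ such that
\begin{equation}\label{HM}
\Lie_{X\circ Y}C=X\circ\Lie_YC+Y\circ\Lie_XC .
\end{equation}
In particular $\Lie_eC=0$. An \emph{Euler vector field} satisfies $\Lie_EC=C$. Then $[e,E]=e$, and the Nijenhuis torsion $N_L$ of $L=E\circ$ vanishes \cite{ALimrn}.

For a torsionless connection $\na$ put
\[S(X,Y)=(\na_XC)_Y-(\na_YC)_X .\]
For any commutative associative product, any vector field $E$ and $L=E\circ$, we have
\begin{align}
\na_XL&=(\Lie_EC)_X+[\na E,C_X]+S(X,E),\label{dL}\\
[L,S(X,Y)]&=[\na_YL,C_X]-[\na_XL,C_Y].\label{LS}
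\end{align}
The first identity follows by expanding the Lie derivative, the second by differentiating $[L,C_Y]=0$. Terms of $\na_XL$ of the form $C_X+[P,C_X]$ do not contribute to \eqref{LS}, by the Jacobi identity.

\begin{definition}
A \emph{flat F-structure} $(\na,\circ,e)$ consists of a commutative associative product with unit $e$ and a flat torsionless connection with $\na e=0$ and $S=0$. A \emph{bi-flat F-structure} is a flat F-structure with an Euler vector field such that $\na\na E=0$. Its dual product and dual connection are $X*Y=L^{-1}(X\circ Y)$ and $\na_XY-\na_{X*Y}E$.
\end{definition}
A flat F-structure satisfies \eqref{HM}, see \cite{Ma}. The equivalence with the definition in terms of two flat F-structures is proved in \cite[Lemmas 4.2 and 4.3]{KMS}. We need one classical existence result, which combines the universal isomonodromic deformation with the choice of a primitive section.

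\begin{theorem}[{\cite[Chapter VI, \S3 and Chapter VII, Theorem 3.6]{Sa}}]\label{exist}
Let $L_0,Q\in\mathrm{End}(V)$ and $e\in V$. Assume that $Qe=e$, that $L_0$ has distinct nonzero eigenvalues, and that $e$ is a cyclic vector of $L_0$. Then there is a germ $(M,p)$ of bi-flat F-manifold with $(T_pM,E\circ,\na E,e)\cong(V,L_0,Q,e)$. The eigenvalues $u_i$ of $E\circ$ are coordinates, in which $\d_i\circ\d_j=\delta_{ij}\d_i$ and $E=\sum u_i\d_i$.
\end{theorem}

Now let $L$ be an invertible $(1,1)$-tensor and let $\na,\nas$ be torsionless connections with $d_\na L=d_{\nas}L$. In terms of $A_XY=\nas_{LX}Y-\na_{LX}Y$, the conditions on $\nas$ read
\begin{equation}\label{sym}
A(X,Y)=A(Y,X),\qquad A(LX,Y)=A(X,LY).
\end{equation}
They say that the \emph{Gauss-Manin connections} of \cite{AL},
\begin{equation}\label{GM}
\nal_XY=\na_XY+A(\Ll^{-1}X,Y),\qquad \Ll=L-\lambda I,
\end{equation}
are torsionless. The operator $d_{L\nas}$ on vector valued forms is obtained from the formula for the exterior covariant derivative by replacing $\na_X$ with $\nas_{LX}$, and $[X,Y]$ with $[X,Y]_L=[LX,Y]+[X,LY]-L[X,Y]$.

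\begin{definition}
The triple $(L,\na,\nas)$ is a \emph{flat pencil} if \eqref{sym} holds and $(d_\na,d_{L\nas})$ is a differential bicomplex, that is, $(d_{L\nas}-\lambda d_\na)^2=0$ for all $\lambda$.
\end{definition}

We introduce two more tensors:
\[B_X=\na_XL+A_X,\qquad K(X,Y)=B_{LX}Y-LB_XY .\]
In the next lemma, the equivalence of (a) and (b) is essentially in \cite{AL,LW}, and (c) is a metric-free form of \cite[Lemma 2.2]{Du}.

\begin{lemma}\label{structure}
Assume \eqref{sym}. The following are equivalent:
\begin{enumerate}
\item[(a)] $(L,\na,\nas)$ is a flat pencil;
\item[(b)] $N_L=0$ and every $\nal$ is flat where it is defined;
\item[(c)] $\na$ is flat, $\na A$ is totally symmetric, $K$ is symmetric, and
\begin{equation}\label{AB}
A_XB_Y=A_YB_X .
\end{equation}
\end{enumerate}
In this case $A_ZK(X,Y)=0$ for all $X,Y,Z$.
\end{lemma}
\begin{proof}
Let $D=d_{L\nas}-\lambda d_\na$ and let $R^\lambda$ be the curvature of $\nal$. For a vector field $Z$,
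\[(D^2Z)(X,Y)=R^\lambda(\Ll X,\Ll Y)Z+\nal_{N_L(X,Y)}Z .\]
This vanishes for all $Z$ if and only if $N_L=0$ and $R^\lambda=0$. Then $D^2=0$ on all forms by the Leibniz rule, since the scalar operator $d_{\Ll}$ has square zero when $N_L=0$. So (a) and (b) are equivalent.

By \eqref{sym}, $K(X,Y)-K(Y,X)=N_L(X,Y)$. The coefficient of $\lambda^2$ in $D^2$ is $d_\na^2$. Hence we may assume that $N_L=0$ and that $\na$ is flat. For $\na$-parallel $X,Y,Z$ we have $[X,Y]_L=B_XY-B_YX$, and
\[(D^2Z)(X,Y)=(\na_{\Ll X}A)_YZ-(\na_{\Ll Y}A)_XZ+[A_X,A_Y]Z-A_Z(B_XY-B_YX).\]
The coefficient of $\lambda$ vanishes if and only if $\na A$ is totally symmetric. In that case, differentiating $A(LX,Y)=A(X,LY)$ along $Z$ gives
\[(\na_{LX}A)_YZ-(\na_{LY}A)_XZ=A_X(\na_ZL)Y-A_Y(\na_ZL)X .\]
The constant term therefore equals $m(X,Z,Y)-m(Y,Z,X)$, where $m(X,Z,Y)=(A_XB_Z-A_ZB_X)Y$. By \eqref{braid} it vanishes if and only if $m=0$. This proves the equivalence with (c).

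Finally, \eqref{sym} and \eqref{AB} give
\[A_ZK(X,Y)=A_{LX}B_ZY-A_XB_{LZ}Y=-A_XK(Z,Y).\]
Since $K$ is symmetric, this is zero by \eqref{braid}.
\end{proof}

\begin{definition}
A \emph{unit} of a flat pencil is a vector field $e$ with $\na e=0$, $\Lie_eL=I$ and $\Lie_eA=0$. We then set $E=Le$ and $P=-A_e$. The pencil has \emph{charge} $\mu\in\CC$ if $\nas E=\mu I$. It is \emph{generated} by a product $\circ$ if $(\na,\circ,e)$ is a flat F-structure and
\begin{equation}\label{gen}
L=E\circ,\qquad A_X=-PC_X,\qquad B_X=C_X(I-P).
\end{equation}
\end{definition}
The last two conditions on the unit amount to $[\Lie_e,d_{L\nas}]=d_\na$ on vector fields. Since $\Lie_e=\na_e$ on tensors and $\na_X(A_e)=(\na_eA)_X$, we obtain
\begin{equation}\label{unit}
\na P=0,\quad B_e=I-P,\quad A_{L^je}=-PL^j,\quad B_Xe=(\na E-P)X=\nas_XE .
\end{equation}
In particular, for a pencil of charge $\mu$ we have $P=\na E-\mu I$ and $\na\na E=0$.

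If \eqref{gen} holds, then $\na_XL=C_X+[P,C_X]$. Applying this to $e$ gives $\na E=P+C_{e-Pe}$, so $E$ is an Euler vector field by \eqref{dL}. Conversely, take a bi-flat F-structure and put $P=\na E-\mu I$ and $A=-PC$. Then \eqref{dL} gives \eqref{gen}, and Lemma \ref{structure}(c) is immediate. This recovers the direct theorems of \cite{AL}. Thus \emph{a pencil of charge $\mu$ is generated by $\circ$ exactly when $(\na,\circ,e,E)$ is bi-flat, $L=E\circ$, and $\nas-\mu*$ is the dual connection}.

At each point we define
\[\N=\bigcap_{j\geq0}\ker(PL^j),\qquad \R=\sum_{j\geq0}L^j\big(\im(I-P)+\CC e\big).\]
It suffices to take $j<n$. The space $\N$ is the largest $L$-invariant subspace of $\ker P$, so $\N=0$ if and only if $\ker P$ contains no eigenvector of $L$. If either of the conditions $\N=0$ and $\R=TM$ holds at one point, then it holds on a dense open set.

\section{Gauss-Manin connections on a given F-manifold}
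For $\mu=0$, the next theorem has the hypotheses of \cite[Theorems 3.4 and 4.3]{AL}, except for the non-degeneracy of $\na E$.

\begin{theorem}\label{Fth}
Let $(M,\circ,e)$ be an F-manifold with Euler vector field $E$, and let $\na$ be a torsionless connection with $\na e=0$. Put $L=E\circ$, $P=\na E-\mu I$ and $\nas_XY=\na_XY-P(X*Y)$. The following are equivalent:
\begin{enumerate}
\item[(a)] the Gauss-Manin connections are flat;
\item[(b)] $(d_\na,d_{L\nas})$ is a differential bicomplex;
\item[(c)] $\na$ is flat, $\na\na E=0$, and $S$ takes values in $\N$.
\end{enumerate}
If at one point $\ker P$ contains no eigenvector of $E\circ$, they hold if and only if $(\na,\circ,e,E)$ is bi-flat.
\end{theorem}
\begin{proof}
Here $A=-PC$ satisfies \eqref{sym} and $N_L=0$, so (a) and (b) are equivalent by Lemma \ref{structure}. They imply that $\na$ is flat. Then $\Lie_e$ commutes with $\na$, so $\Lie_eP=\na[e,E]=0$. Hence $e$ is a unit, and $\na P=0$ by \eqref{unit}. When $\na P=0$, the symmetry of $\na A$ means $PS=0$. So we may assume that $\na$ is flat, $\na P=0$ and $PS=0$. We must show that \eqref{AB} holds if and only if $PL^jS=0$ for all $j$.

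We first prove that
\begin{equation}\label{skew}
P\big(W\circ S(X,Y)Z\big)=-P\big(Z\circ S(X,Y)W\big).
\end{equation}
Take $X,Y,Z,W$ parallel, and write $\equiv$ for equality modulo $\ker P$. The tensor $T(X;Y,Z)=(\na_XC)_YZ$ is totally symmetric modulo $\ker P$. Put
\[\rho_X=\na_X(Y\circ Z\circ W),\qquad\tau_{XY}=T(X\circ Y;Z,W),\]
and similarly for the other letters. The Leibniz rule gives $W\circ T(X;Y,Z)\equiv\rho_X-\tau_{YZ}$. Identity \eqref{HM} reads
\begin{multline*}
\tau_{XY}-\tau_{ZW}+W\circ T(Z;X,Y)+Z\circ T(W;X,Y)\\
=X\circ T(Y;Z,W)+Y\circ T(X;Z,W).
\end{multline*}
Therefore $\tau_{XY}-\tau_{ZW}\equiv\rho_Z+\rho_W-\rho_X-\rho_Y$, and likewise for the other two pairings. It follows that
\[W\circ S(X,Y)Z+Z\circ S(X,Y)W\equiv2\rho_X-2\rho_Y+(\tau_{XZ}-\tau_{YW})+(\tau_{XW}-\tau_{YZ})\equiv0,\]
which is \eqref{skew}.

By \eqref{dL}, $B_X=C_X(I-P)+S(X,E)$. So \eqref{AB} says that
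\[\theta(X,Y,Z)=P\big(X\circ S(Y,E)Z\big)\]
is symmetric in $X,Y$. By \eqref{skew} it is skew-symmetric in $X,Z$. Hence \eqref{AB} is equivalent to $\theta=0$.

Suppose that $\theta=0$. By \eqref{dL} and \eqref{LS},
\[[L,S(X,Y)]=[S(Y,E),C_X]-[S(X,E),C_Y].\]
The right-hand side is killed by every $PL^j$. Thus $PL^{j+1}S=PL^jSL$, and $PL^jS=0$ by induction.

Conversely, suppose that $PLS=0$. Then $P(X\circ S(Y,Z)E)=0$ by \eqref{skew}. Since $S(Y,Z)E=S(Y,E)Z-S(Z,E)Y$, the map $\theta$ is symmetric in $Y,Z$, and it vanishes by \eqref{braid}.

For the last statement, $\N=0$ on a dense open set, so (c) forces $S=0$.
\end{proof}

\begin{remark}
In the semisimple case with $\mu=0$, the condition is just that $\na_{\d_i}E\ne0$ for each of the idempotents $\d_1,\dots,\d_n$. It allows $\na E$ to have rank one: apply Theorem \ref{exist} with $L_0$ diagonal, $e=(1,\dots,1)$ and all entries of $Q$ equal to $1/n$.

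Some condition is needed. Take $\d_i\circ\d_j=\delta_{ij}\d_i$ and $E=\sum u_i\d_i$ on an open subset of $\CC^3$, and let $\na$ have flat coordinates
\[t_1=u_1,\qquad t_2=u_2-u_1,\qquad t_3=\frac{u_3-u_1}{u_2-u_1}.\]
Then $\na e=0$, $\na\na E=0$ and $\na_{\d_3}E=0$. All the $\na_{\d_i}\d_j$ are multiples of $\d_3$, hence so are all the values of $S$, and (c) holds with $\mu=0$. However, $S(\d_1,\d_2)\d_2=t_2^{-1}(1-2t_3)\d_3\neq0$.
\end{remark}

\section{The product associated with a differential bicomplex}
In this section $(L,\na,\nas)$ is a flat pencil with unit $e$, and no product is given.

\begin{lemma}\label{closing}
If $\R=TM$, any commutative associative product with unit $e$ that satisfies \eqref{gen} generates the pencil.
\end{lemma}
\begin{proof}
We must show that $S=0$. Differentiating $C_Ye=Y$ gives $S(X,Y)e=0$. Since $\na$ is flat and $\na A$ is symmetric, $(\na_XB)_Y$ is symmetric in $X,Y$, so $S(X,Y)(I-P)=0$. Since $\na_XL=C_X+[P,C_X]$, identity \eqref{LS} shows that $S(X,Y)$ commutes with $L$. Hence it vanishes on $\R$.
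\end{proof}

\begin{theorem}\label{recon}
On the open set where $\N=0$ and $\R=TM$, the pencil is generated by a unique product. If the pencil has charge $\mu$, it comes there from a unique bi-flat F-structure, whose dual connection is $\nas-\mu*$.
\end{theorem}
\begin{proof}
By Lemma \ref{structure} and \eqref{unit}, $PL^jK=-A_{L^je}K=0$ for all $j$. So $K=0$, that is, $B_{LX}=LB_X$. Together with \eqref{AB} and \eqref{unit} this gives
\begin{equation}\label{key}
PL^jB_X=-A_{L^je}B_X=-A_XL^j(I-P),\qquad PL^jX=-A_XL^je .
\end{equation}
Given tangent vectors $X,Y$, consider the linear system
\begin{equation}\label{system}
PL^jZ=-A(X,L^jY),\qquad j\geq0,
\end{equation}
for an unknown vector $Z$. It has at most one solution, because $\N=0$. For any generating product, $Z=X\circ Y$ is a solution. This proves uniqueness.

For fixed $X$, the vectors $Y$ for which \eqref{system} is solvable form a subspace. By \eqref{key}, $Z=L^kB_Xv$ is a solution for $Y=L^k(I-P)v$, and $Z=L^kX$ is a solution for $Y=L^ke$. As $\R=TM$, the system is always solvable. Call the solution $X\circ Y=C_XY$. It is bilinear and holomorphic, and it is commutative by \eqref{sym}. By the uniqueness of solutions,
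\[C_XL=LC_X,\quad C_Xe=X,\quad PC_X=-A_X,\quad C_X(I-P)=B_X .\]
Also $X\circ E=C_XLe=LX$, so \eqref{gen} holds.

Let $\Theta=[C_X,C_Y]$. It commutes with $L$ and kills $e$. Moreover,
\[PL^j\Theta(I-P)=A_{L^jY}B_X-A_{L^jX}B_Y=0,\]
because $A_{L^jX}B_Y=A_XB_{L^jY}=A_{L^jY}B_X$. Since $\N=0$, we get $\Theta(I-P)=0$. Hence $\Theta$ vanishes on $\R=TM$, and $\circ$ is associative. Lemma \ref{closing} completes the proof.
\end{proof}

The hypotheses hold everywhere when $P$ and $I-P$ are invertible. For metrics these two operators are adjoint, and their invertibility is Dubrovin's regularity condition. Without a metric they play different roles, as Section 5 shows.

When $e$ is a cyclic vector of $L$, the only candidate is the polynomial product familiar from regular F-manifolds \cite{DH}. In this case we need no hypothesis on $P$.

\begin{theorem}\label{cyclic}
If $e$ is everywhere a cyclic vector of $L$, the pencil is generated by a product if and only if $K=0$. The product is then unique.
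\end{theorem}
\begin{proof}
Conditions \eqref{gen} imply $K=0$ and $C_{L^je}=L^j$. Conversely, let $C_X$ be the polynomial in $L$ with $C_Xe=X$. This defines a commutative associative product with $C_E=L$. We have $A_X=-PC_X$ by \eqref{unit}, and $K=0$ gives $B_X=C_XB_e=C_X(I-P)$. Now apply Lemma \ref{closing}.
\end{proof}

\subsection{The case of Dubrovin-Frobenius manifolds}
Let $(g,\eta)$ be a quasihomogeneous flat pencil of contravariant metrics of degree $d$ \cite[Definition 0.5]{Du}. This means that the metrics $g-\lambda\eta$ are flat, that their contravariant Christoffel symbols are linear in $\lambda$, and that the gradients $e,E$ of some function with respect to $\eta,g$ satisfy
\[[e,E]=e,\quad\Lie_e\eta=0,\quad\Lie_eg=\eta,\quad\Lie_Eg=(d-1)g .\]
Let $\na,\nas$ be the Levi-Civita connections of $\eta,g$, and let $L^i_j=g^{ik}\eta_{kj}$. We write $\langle\,,\rangle$ for $\eta$ on vectors and $\dagger$ for adjoints.

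The linearity condition says that the Levi-Civita connection of $g-\lambda\eta$ has the form \eqref{GM}. Given \eqref{sym}, the connection \eqref{GM} preserves $g-\lambda\eta$ if and only if
\begin{equation}\label{adj}
B_X=-A_X^\dagger .
\end{equation}
This implies $K=0$, so we have a flat pencil by Lemma \ref{structure}. The field $e$ is a Killing gradient for $\eta$, hence parallel. Its flow translates $\lambda$, so it preserves $A$, and $e$ is a unit. The field $E$ is a homothetic gradient for $g$, so the charge is $\mu=\frac{1-d}{2}$. Thus
\[P=\na E+\tfrac{d-1}2I,\qquad P^\dagger=I-P .\]

\begin{theorem}\label{metric}
Let $U=\ker P\cap e^\perp$.
\begin{enumerate}
\item On the open set where $U$ contains no eigenvector of $L$, there is a unique Dubrovin-Frobenius structure with metric $\eta$, unit $e$, Euler vector field $E$ and intersection form $g$.
\item This set is $M$ if $U=0$. It is dense if $\dim U=1$ and $d\neq3$.
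\item Suppose that $\dim U\geq2$, or that $\dim U=1$ and $d=3$. If $\na E$ is diagonalizable and $d\neq0,-1$, there is a quasihomogeneous flat pencil with the same linear data $(\eta,\na E,e)$ that admits no such structure on any open set.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The space $\R^\perp$ is the largest $L$-invariant subspace of $U$, so the hypothesis says that $\R=TM$. Enlarge the system \eqref{system} by the equations
\begin{equation}\label{extra}
\langle e,L^jZ\rangle=\langle X,L^jY\rangle,\qquad j\ge0 .
\end{equation}
The homogeneous system has solution space $\R^\perp=0$. Any Dubrovin-Frobenius product as in the statement has $A=-PC$ by \cite[Lemma 1.1]{Du}, so it solves the enlarged system. This proves uniqueness.

Identities \eqref{key} hold because $K=0$. The solutions found in the proof of Theorem \ref{recon} also satisfy \eqref{extra}, since
\[\langle L^je,B_Xv\rangle=-\langle A_XL^je,v\rangle=\langle PL^jX,v\rangle=\langle X,L^j(I-P)v\rangle .\]
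So we again obtain a commutative product with unit $e$ that commutes with $L$ and satisfies \eqref{gen}. We have $C_X^\dagger e=X$ by \eqref{extra}, and $C_X^\dagger(I-P)=(PC_X)^\dagger=B_X$. Hence $C_X^\dagger=C_X$ on $\R=TM$.

Now $\Theta=[C_X,C_Y]$ is skew-adjoint, commutes with $L$ and kills $e$. So $\langle e,L^j\Theta\,\cdot\,\rangle=0$. As before $PL^j\Theta(I-P)=0$, so $\Theta(I-P)$ takes values in $\R^\perp=0$, and $\Theta=0$. Lemma \ref{closing} gives $S=0$. Finally, $E$ is a linear Euler vector field, and it is a homothety of $\eta$ because $P+P^\dagger=I$.

(2) Let $v$ be a local parallel field spanning $U$. If $v$ is an eigenvector of $L$ at a point, then $\langle E,v\rangle=\langle e,Lv\rangle=0$ there. But the differential of $\langle E,v\rangle$ is $\frac{3-d}2\langle\,\cdot\,,v\rangle$, which is nonzero for $d\neq3$.

(3) Since $d\neq0$, the vector $e$ is isotropic, and the model space splits orthogonally as $(\CC e\oplus\CC e')\oplus V_1$. Here $V_1$ is $P$-invariant, $e'$ is isotropic, $\langle e,e'\rangle=1$ and $Pe'=\mu e'$. Let $t$ be the coordinate along $e$, and let $E$ be the linear vector field with the prescribed $\na E$. The product with unit $e$ given by
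\[X\circ Y=\langle X,Y\rangle e',\qquad e'\circ X=e'\circ e'=0\qquad(X,Y\in V_1)\]
defines a Dubrovin-Frobenius structure. Let $L,A,B$ be its tensors.

Since $d\neq-1$, we have $U\subset V_1$. Moreover $U$ is isotropic, because $P+P^\dagger=I$. Take a basis $v_i$ of $U$ and the linear functions $a_i=\langle v_i,\cdot\,\rangle$, which satisfy $E(a_i)=(1+\mu)a_i$. Put $\phi=a_2^2/a_1$ if $\dim U\geq2$, and $\phi=a_1^2$ otherwise. In both cases $E(\phi)=(1+\mu)\phi$, and $H=\na d\phi\neq0$ has $e$, $e'$, $E$ and $U$ in its kernel. Define
\[\Phi X=X(\phi)v_1,\qquad L'=L+\Phi+\Phi^\dagger,\qquad A'_X=A_X-\na_X\Phi .\]
Then $B'_X=B_X+\na_X\Phi^\dagger$ satisfies \eqref{adj}, and $\na A'$ is totally symmetric. The operators $\Phi$ and $\Phi^\dagger$ take values in $U$, and
\[A(w,Y)=-\mu\langle w,Y\rangle e'\quad(w\in U),\qquad H(LX,Y)=tH(X,Y).\]
These formulas show that $A'(L'X,Y)$ is symmetric. They also give
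\[A_X(\na_Y\Phi^\dagger)Z=-\mu\langle v_1,Z\rangle H(X,Y)e',\qquad(\na_X\Phi)(\na_Y\Phi^\dagger)=0 .\]
The first expression is symmetric in $X,Y$. The remaining cross term in $A'_XB'_Y$ is its adjoint, so \eqref{AB} holds.

By Lemma \ref{structure} and \eqref{adj}, the metric $g'$ defined by $L'$ forms a flat pencil with $\eta$. This pencil is quasihomogeneous, because $\Phi e=\Phi^\dagger e=0$, $\Lie_e\Phi=0$ and $\Lie_E\Phi=\Phi$. But $v_1\notin\im P$, so $A'$ is not of the form $-PC'$.
\end{proof}

The smallest example in (3) has $n=4$, $d=3$ and $\na E=\mathrm{diag}(1,0,-1,-2)$.

\section{The exact range of the correspondence}
From now on the charge is zero, as in the definition of a bi-flat F-manifold, and we write $Q=\na E=P$. Our counterexamples come from applying the following operation to all the Gauss-Manin connections at once.

\begin{lemma}\label{shear}
Let $D$ be a flat torsionless connection, $Y$ a $D$-parallel vector field, and $f$ a function with $1+Y(f)\neq0$. Then $D+\frac{Ddf}{1+Y(f)}\otimes Y$ is flat and torsionless.
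\end{lemma}
\begin{proof}
If $x^i$ are flat coordinates for $D$, then $x^i+Y(x^i)f$ are flat coordinates for the new connection.
\end{proof}

\begin{theorem}\label{sharp}
Consider a bi-flat F-manifold with $n\geq3$, and a point $p$ at which $e$ is a cyclic vector of $L$ and $\N\neq0$. Near $p$ there is a torsionless connection $\na'$, with $\na'e=0$ and $(\na'E)_p=Q_p$, such that the Gauss-Manin connections of $(\circ,e,E,\na')$ are flat but their pencil is not generated by any product.
\end{theorem}
\begin{proof}
Extend a nonzero vector of $\N_p$ to a parallel field $v$, and put $y_j=QL^jv$. Then
\[\na_Xy_j=\sum_{i<j}QL^i(QC_X+C_X-C_XQ)L^{j-1-i}v .\]
Near $p$ the operator $C_X$ is a polynomial in $L$. By the Cayley-Hamilton theorem, $y_0,\dots,y_{n-1}$ therefore satisfy a homogeneous linear system. They vanish at $p$, hence identically. Thus $A_Xv=-QC_Xv=0$, and $v$ is parallel for every $\nal$.

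The fields $e,E$ span an involutive distribution of rank $2<n$. Choose a first integral $s$ with $s(p)=0$ and $ds_p\neq0$. Apply Lemma \ref{shear} to $\nal$, $v$ and $f=s^2/2$. Since
\[\nal df(X,Y)=\na df(X,Y)-df\big(A(\Ll^{-1}X,Y)\big),\]
the resulting flat connections have the form \eqref{GM}, with
\[\na'=\na+\frac{\na df}{1+v(f)}\otimes v,\qquad A'=\Pi A,\qquad\Pi X=X-\frac{X(f)}{1+v(f)}\,v .\]
From $e(f)=E(f)=0$ we get $\na df(X,e)=0$ and $\na df(X,E)=-df(QX)$. Hence $\na'e=0$ and $\na'E=\Pi Q$, which equals $Q$ at $p$. So $A'=-(\na'E)C$, and these are the Gauss-Manin connections of $(\circ,e,E,\na')$. As in the proof of Theorem \ref{Fth}, their pencil has unit $e$ and charge zero.

Since $e$ is cyclic, a generating product would have to be $\circ$. Then $\na'_XL=C_X+[Q,C_X]=\na_XL$ at $p$, that is, $ds(LY)v=ds(Y)Lv$ for all $Y\in T_pM$. So $\ker ds_p$ would be a proper $L$-invariant subspace containing $e$, which is impossible.
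\end{proof}

The second construction keeps $Q$ invertible and destroys associativity.

\begin{lemma}\label{nonass}
Consider a bi-flat F-manifold with $Q$ invertible. Let $u,a_1,a_2$ be functions such that $a_1\neq0$, the forms $da_1,da_2$ are parallel and independent, and
\begin{equation}\label{hyp}
\begin{gathered}
e(u)=1,\quad E(u)=u,\quad e(a_i)=0,\quad E(a_i)=a_i,\\
du\,C_X=X(u)\,du,\qquad da_i\,C_X=\na_Xd(ua_i).
\end{gathered}
\end{equation}
If $(L-u)Q^{-1}(E-ue)\neq0$, there is a flat pencil of charge zero, with the same $L$, $e$ and $Q$, that is not generated by any product.
\end{lemma}
\begin{proof}
The field $Y=E-\lambda e$ is $\nal$-parallel, since $\nal_XY=QX-Q\Ll^{-1}C_X\Ll e=0$. The functions $\rho_i=a_i/(u-\lambda)$ satisfy $Y(\rho_i)=0$. Put $\xi=d\rho_i$. By \eqref{hyp},
\[\na_X\xi=-\frac{\na_Xd(ua_i)}{(u-\lambda)^2}+\frac{2a_iX(u)\,du}{(u-\lambda)^3}=-(\d_\lambda\xi)C_X .\]
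Differentiating $Y(\rho_i)=0$ gives $\xi Q=-\na_Y\xi=(\d_\lambda\xi)\Ll$. Hence
\[\nal_X\xi=\na_X\xi+\xi Q\Ll^{-1}C_X=0 .\]

Let $f=\rho_2^2/(2\rho_1)$, $s=a_2/a_1$ and $h=a_1\,ds\otimes ds$. Then $Y(f)=0$ and $\nal df=h/(u-\lambda)$. By Lemma \ref{shear}, the connections
\[\nal+h\otimes\Big(e+\frac{E-ue}{u-\lambda}\Big)\]
are flat. Taking $X=E$ in \eqref{hyp} gives $da_i\,L=u\,da_i+a_i(du+\na_Edu)$, whence $ds\,L=u\,ds$. So these connections have the form \eqref{GM}, with
\[\na'=\na+h\otimes e,\qquad A'=A+h\otimes(E-ue).\]
They define a flat pencil by Lemma \ref{structure}. We have $h(e,\cdot)=h(E,\cdot)=0$, $\Lie_eh=0$ and $[e,E-ue]=0$. Thus $e$ is a unit, and $\na'E=Q=-A'_e$.

A generating product would be $C'=-Q^{-1}A'=C-h\otimes w$, where $w=Q^{-1}(E-ue)$. It would commute with $L=C'_E$. But $[L,C'_X]Z=-h(X,Z)(L-u)w$ is not zero.
\end{proof}

For a pencil of charge zero, $\na E$ and $e$ are parallel and $\na_eE=e$. So the conjugacy class of $(\na E,e)$ does not depend on the point, and we call it the \emph{type} of the pencil.

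\begin{theorem}\label{range}
Let $Q$ be an endomorphism of $V=\CC^n$, and let $Qe=e\neq0$. Every flat pencil with unit, of charge zero and of type $(Q,e)$, comes from a bi-flat F-structure if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $Q$ is invertible and $\im(Q-I)+\CC e$ has codimension at most one;
\item[(ii)] $n\leq2$;
\item[(iii)] $n=3$ and $Q=I$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Sufficiency of} (i). Here $\N=0$. If the codimension is zero, then $\R=TM$. Otherwise let $\alpha$ be a local parallel $1$-form with kernel $\im(Q-I)+\CC e$. Then $d(\alpha(E))=\alpha Q=\alpha\neq0$, so $E\notin\ker\alpha$ and $\R=TM$ on a dense open set. Theorem \ref{recon} applies there. The product is $-Q^{-1}A$, which is holomorphic on $M$, and the axioms extend by continuity.

\smallskip
\emph{Sufficiency of} (ii). The only case not covered by (i) is $n=2$ with eigenvalues $1$ and $0$. By \eqref{unit}, $B_Xe=0$. Hence $K(e,\cdot)=K(\cdot,e)=0$, that is, $B_E=LB_e$. The field $(I-Q)E$ is parallel.

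If it is nonzero, then $e,E$ is a frame. The Cayley-Hamilton theorem gives $B_{L^2e}=L^2B_e=LB_E$, so $K=0$ and Theorem \ref{cyclic} applies.

If it is zero, then $E=ue$ for a function $u$, and $QX=X(u)e$. The relation $B_E=LB_e$ becomes $(L-u)(I-Q)=0$, so $L=uI$. For $v\in\ker Q$ we have $B_v=A_v$, and $A_eB_vv=A_vB_ev$ gives $(I+Q)A(v,v)=0$. So $A(v,v)=0$, and the product with unit $e$ and $v\circ v=0$ generates the pencil.

\smallskip
\emph{Sufficiency of} (iii). Put $C=-A$. Taking $Y=e$ in \eqref{AB} gives $B=0$, so $\na_XL=C_X$. The product is commutative with unit $e$. It satisfies $C_{LX}=C_XL$, $S=0$ and \eqref{gen}, so only associativity has to be proved. If $e$ is cyclic somewhere, the $C_X$ are polynomials in $L$ on a dense open set, and we are done.

Otherwise, work on the dense open set where $e,E$ are independent. There $L^2e$ is a combination of $e$ and $E$, so $L^2=C_{L^2e}$ is a combination of $I$ and $L$. Write $J=L-u$ with $J^2=\delta I$, for suitable functions $u,\delta$. Differentiating, we get
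\begin{equation}\label{JC}
JC_X+C_XJ=2X(u)J+X(\delta)I .
\end{equation}
As $J$ is not scalar, $X=e$ gives $e(u)=1$ and $e(\delta)=0$. Applied to $Y$, the left-hand side of \eqref{JC} is symmetric in $X,Y$. Hence $2\,du\wedge J+d\delta\wedge I=0$ as vector valued $2$-forms. Wedging with $du$ gives $du\wedge d\delta=0$, because $n=3$, and therefore $d\delta=0$.

Thus $JX=X(u)Je$, and $C_XJ=C_{JX}=X(u)J$. By \eqref{JC} also $JC_X=X(u)J$. So for a frame $e,E,X$ the operators $C_e=I$, $C_E=L$ and $C_X$ commute, and the product is associative.

\smallskip
\emph{Necessity.} Assume that (i), (ii) and (iii) all fail. If $Q$ is singular, choose a basis $v_i$ with $Qv_1=0$ and $e=\sum v_i$. Let $L_0$ be diagonal in this basis, with distinct nonzero eigenvalues. Theorems \ref{exist} and \ref{sharp} give a counterexample.

Now let $Q$ be invertible, so that $\im(Q-I)+\CC e$ has codimension at least two. We construct a bi-flat F-manifold of type $(Q,e)$ to which Lemma \ref{nonass} applies.

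\smallskip
\emph{Case 1: $e\notin\im(Q-I)$.} There are independent $Q$-invariant linear forms $u,a_1,a_2$ on $V$ with $u(e)=1$ and $a_i(e)=0$. Since (iii) fails, $n\geq4$. So their common kernel contains an eigenvector $w$ of $Q$, say $Qw=qw$. Write the points of $V$ as $ue+x$ with $x\in\ker u$. Near a point where $ua_1\neq0$, take the standard connection, $E=ue+Qx$, and
\[X\circ Y=X(u)Y+Y(u)X-X(u)Y(u)e+a_1^{q-1}X(a_1)Y(a_1)w .\]
This product has unit $e$. It is associative because triple products in $\ker u$ vanish. The conditions $S=0$, $\Lie_EC=C$ and \eqref{hyp} are immediate. Finally,
\[(L-u)Q^{-1}(E-ue)=Qx\circ x=a_1^{q+1}w\neq0 .\]

\emph{Case 2: $e\in\im(Q-I)$.} Take a longest chain $e=e_1,\dots,e_k$ with $Qe_j=e_j+e_{j-1}$ for $j\geq2$. Then $k\geq2$. Its span $V_0$ has an invariant complement $V_1$, namely $\bigcap_{j<k}\ker\zeta(Q-I)^j$, where $\zeta$ is a linear form that kills $\im(Q-I)^k$ but not $e$. By the assumption on the codimension, $V_1$ carries a nonzero invariant linear form $a_2$.

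Define $J\in\mathrm{End}(V_0)$ by
\[Je_1=e_k,\qquad Je_2=-e_k,\qquad Je_j=e_{j-1}\quad(3\le j\le k).\]
Its eigenvalues are $0$ and the $(k-1)$-th roots of $-1$, the vector $e$ is cyclic, and $\ker J=\CC(e_1+e_2)$. In terms of the dual basis $\epsilon^j$,
\begin{equation}\label{init}
\epsilon^1J=0,\qquad\epsilon^kJ=\epsilon^1(2-Q),\qquad JQ^{-1}Je=J\sum_j(-1)^{k-j}e_j\neq0 .
\end{equation}
Let $(M_0,p)$ be the germ given by Theorem \ref{exist} for $L_0=2+J$, and let $u$ be the eigenvalue of $L$ with $u(p)=2$. It satisfies the conditions on $u$ in \eqref{hyp}. Let $\alpha$ be the parallel extension of $\epsilon^k$, and put $a_1=\alpha(E)$. Then $da_1=\alpha$, $e(a_1)=0$, $E(a_1)=a_1$ and $a_1(p)=1$.

We check the last condition in \eqref{hyp} for $a_1$. Put $G_X=C_X-X(u)$, so that $\na_X(L-u)=G_X+[Q,G_X]$. Since $S=0$, there is a $1$-form $\beta$ with $\na_X\beta=\alpha G_X$ and $\beta_p=\epsilon^1$. As $\alpha Q=\alpha$, the form $\alpha(L-u)-\beta(2-Q)$ is parallel, and it vanishes by \eqref{init}. Consequently $\gamma=\beta(L-u)$ satisfies
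\[\na_X\gamma=\beta(2-Q)G_X+\beta\big(G_X+[Q,G_X]\big)=\beta G_X(3-Q).\]
In the coordinates of Theorem \ref{exist} we see that $G_X=(L-u)F_X$ with $F_X$ holomorphic. So this is a homogeneous linear equation for $\gamma$. Since $\gamma_p=0$, we get $\gamma=0$. Hence $\beta=\beta(e)\,du$, where $\beta(e)=\beta(2-Q)e=\alpha(L-u)e=a_1$. Therefore
\[\alpha C_X=X(u)\alpha+\na_X(a_1du)=\na_Xd(ua_1),\]
as required.

It remains to add $V_1$. On $M=M_0\times V_1$ take the product connection and the vector field $E+Qx$, where $x$ is the position vector of $V_1$. For $X,Y\in TM_0$ and $v,v'\in V_1$ set
\[(X+v)\circ(Y+v')=X\circ Y+X(u)v'+Y(u)v+\na du(X,Y)\,x .\]
The $V_1$-component of this product is $\na\na(ux)$. This gives $S=0$, the Euler condition, and \eqref{hyp} for $a_2$, and $e$ is still the unit. Associativity reduces to $du(X\circ Y)=X(u)Y(u)$ and to the total symmetry of
\[\na du(X,Y\circ Z)+X(u)\,\na du(Y,Z).\]
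The latter follows by differentiating the former and using $S=0$ on $M_0$. So $M$ is bi-flat of type $(Q,e)$ and satisfies \eqref{hyp}. Over $p$, the vector $(L-u)Q^{-1}(E-ue)$ projects to $JQ^{-1}Je\neq0$. Lemma \ref{nonass} now gives the counterexample.
\end{proof}

\begin{remark}
The pencils of Theorem \ref{sharp} have $\R=TM$, and those of Lemma \ref{nonass} have $\N=0$. So neither of the two rank conditions in Theorem \ref{recon} can be omitted.
\end{remark}

\end{document}
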